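# Plasma sheaths of arbitrary amplitude are stable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under the Bohm criterion, the Euler–Poisson system for ions on a half-line has a stationary boundary layer, the sheath, for every potential drop $p\ge0$. Its stability has been known only for small $p$. Under the strict Bohm criterion we prove nonlinear exponential stability for every $p\ge 0$, both for a prescribed wall potential and for a floating wall. We also construct stable time-periodic sheaths of large amplitude.

## 1. Introduction

Let the plasma occupy $x<0$, with a wall at $x=0$. The ion density $\varrho$, ion velocity $w$ and electric potential $-\varphi$ satisfy

$$
\varrho_t+(\varrho w)_x=0,\qquad w_t+ww_x+K(\log\varrho)_x=\varphi_x,\qquad \varphi_{xx}=\varrho-e^{-\varphi},\tag{1}
$$

with $(\varrho,w,\varphi)\to(1,m,0)$ as $x\to-\infty$. Throughout, $K>0$ and the strict Bohm criterion holds:

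$$m>\sqrt{K+1}.$$

The outflow is supersonic, so only $\varphi$ needs a boundary condition. We consider a prescribed potential,

$$\varphi(t,0)=g(t),\tag{D}$$

and a floating wall, which is charged by the incoming ions and electrons:

$$\varphi_{xt}+\varrho w=u_e e^{-\varphi}\quad\text{at }x=0.\tag{F}$$

Write $U=(\log\varrho,\,w-m)$. For every $p\ge0$ there is a monotone stationary solution $(U_p,\phi_p)$ with $\phi_p(0)=p$, the *sheath of amplitude $p$*. It satisfies (F) when $p=\log(u_e/m)$.

### Previous results

Suzuki [13] proved existence of the sheath, and stability for small $|p|$ under a condition stronger than Bohm's. Nishibata, Ohnawa and Suzuki [10] proved stability for small amplitude under the Bohm criterion, including the marginal case, in dimensions one to three. Ohnawa [11] treated (F). Suzuki and Takayama [14] treated curved walls. Nonisentropic versions are in [3, 15]. Ambroso [1] gave numerical evidence of stability on a bounded interval.

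All these stability theorems assume small amplitude. So do the quasineutral limit theorem of Gérard-Varet, Han-Kwan and Rousset [5] and Badsi's nonlinear stability theorem for a kinetic sheath [2]. I know of no earlier stability theorem for sheaths of (1) without this assumption.

The restriction matters physically. With $u_e=(m_i/2\pi m_e)^{1/2}$ and $m$ near $1$, a floating wall has $p\approx2.8$ in hydrogen and $p\approx4.7$ in argon. Biased walls have much larger $p$.

### New results

Let $W=e^{-2\beta x}$, and let $H^s_\beta$ be the Sobolev space with norm

$$\|f\|_s^2=\sum_{i\le s}\int_{-\infty}^0W|\partial_x^if|^2\,dx.$$

Put $X^s=H^s_\beta\times H^s_\beta$. Solutions are taken in the class $U\in C_tX^2\cap C^1_tX^1$, $\varphi\in C_tH^3_\beta$.

Fix an **arbitrary** $P>0$, and any $\beta>0$ small enough to satisfy (4) below. The positive constants $\varepsilon,\varepsilon',\alpha,c,C$ depend only on $K,m,P,\beta$.

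**Theorem 1 (fixed potential).** Let $g\equiv p\in[0,P]$. If $\|U(0)-U_p\|_2\le\varepsilon$, then (1), (D) has a unique global solution, and

$$\|U(t)-U_p\|_2+\|\varphi(t)-\phi_p\|_3\le Ce^{-\alpha t}\|U(0)-U_p\|_2 .$$

**Theorem 2 (driven wall).** Let $g:\mathbb R\to[0,P]$ be continuous, with

$$[g]:=\sup_{|t-t'|\le1}|g(t)-g(t')|\le\varepsilon'.$$

If $\|U(0)-U_{g(0)}\|_2\le\varepsilon$, then (1), (D) has a unique global solution, and

$$\|U(t)-U_{g(t)}\|_2\le Ce^{-\alpha t}\|U(0)-U_{g(0)}\|_2+C[g].$$

Any two such solutions satisfy

$$\|U(t)-\tilde U(t)\|_1\le Ce^{-\alpha t}\|U(0)-\tilde U(0)\|_1.$$

If $g$ is $T$-periodic, exactly one of these solutions is $T$-periodic.

This covers small oscillations of any frequency around a large bias, and also slow oscillations of large amplitude.

**Theorem 3 (floating wall).** Let $p=\log(u_e/m)\in[0,P]$. If

$$I_0:=\|U(0)-U_p\|_2+|\varphi_x(0,0)-\phi_p'(0)|\le\varepsilon,$$

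then (1), (F) has a unique global solution, and

$$\|U(t)-U_p\|_2+\|\varphi(t)-\phi_p\|_3\le Ce^{-\alpha t}I_0 .$$

These results are one-dimensional. They do not cover transverse perturbations, negative $p$, or the marginal case $m^2=K+1$.

### Method

We use the key idea of [14], which builds on [10, 13]. Supersonic outflow makes the system dissipative in exponentially weighted norms, and an unknown attracting state can then be constructed as a limit of time translates.

For large $p$, we show that this dissipativity survives up to a compact error. Stability can therefore be lost, as $p$ increases, only through a purely imaginary eigenvalue. The main new step, Proposition 4, excludes such eigenvalues for every $p$ by a monotonicity argument.

Combining exponential weights with spectral information follows Pego and Weinstein [12]. Recovering a lost derivative by a damping estimate follows Mascia and Zumbrun [8].

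## 2. The sheath and the linearized operator

Write $(\rho,u,\phi)$ for the sheath of amplitude $p$. Primes denote $x$-derivatives. The stationary fluid equations give

$$\rho u=m,\qquad \tfrac12(u^2-m^2)+K\log\rho=\phi .$$

These determine $u\ge m$ and $\rho$ as smooth functions of $\phi\ge0$. Put

$$N=e^{-\phi},\qquad E=\phi',\qquad \gamma=u^2-K\ge\gamma_0:=m^2-K>1.$$

Since $d\rho/d\phi=-\rho/\gamma$, we have $\rho>N$ when $\phi>0$. Poisson's equation integrates to

$$\phi'=\mathsf E(\phi):=\Big(2\int_0^\phi(\rho(s)-e^{-s})\,ds\Big)^{1/2},\qquad \phi(0)=p.$$

The function $\mathsf E(\phi)/\phi$ is smooth and positive on $[0,\infty)$, with value $k_0=(1-1/\gamma_0)^{1/2}$ at $0$. So this equation defines the sheath, and

$$
u'=\frac{uE}{\gamma},\quad \rho'=-\frac{\rho E}{\gamma},\quad N'=-NE,\quad E'=\rho-N\ge0,\quad E\ge0.\tag{2}
$$

If $p>0$, then $E>0$.

Let $\kappa=\min_{[0,P]}\mathsf E(\phi)/\phi$. Then $\phi\le pe^{\kappa x}$ and $\partial_p\phi=\mathsf E(\phi)/\mathsf E(p)\le Ce^{\kappa x}$. Every $x$-derivative of the sheath is a smooth function of $\phi$. Hence

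$$
|\partial_x^i(U_p-U_{\tilde p},\,\phi_p-\phi_{\tilde p})|\le C_i|p-\tilde p|e^{\kappa x}\qquad(p,\tilde p\in[0,P]),\tag{3}
$$

and $(U_0,\phi_0)=0$. We require

$$
0<\beta<\kappa,\qquad \beta^2<e^{-P},\qquad K+\frac1{1-\beta^2}<m\sqrt{K+1}.\tag{4}
$$

By the Bohm criterion, all sufficiently small $\beta>0$ qualify.

If $\sigma(0)=0$, then

$$
\operatorname{Re}\int W(-\sigma''+N\sigma)\bar\sigma=\int|(\sqrt W\sigma)'|^2+\int(N-\beta^2)W|\sigma|^2.\tag{5}
$$

By Lax–Milgram, the problem $\sigma''-N\sigma=f$, $\sigma(0)=d$ therefore has a unique solution, with $\|\sigma\|_{s+2}\le C(\|f\|_s+|d|)$. The same holds without the weight. Let $L\psi$ denote the solution for $f=\rho\psi$, $d=0$.

For $V=(\psi,v)$, the linearization of (1), (D) is $V_t=\mathcal A_pV$, where

$$
\mathcal A_pV=\Big(-u\psi'-v'+\frac{u'}uv,\ \ -(uv+K\psi-\sigma)'\Big),\qquad \sigma=L\psi.\tag{6}
$$

In the variables $v\pm\sqrt K\psi$, the principal part is transport with the positive speeds $u\pm\sqrt K$. The remaining terms are bounded on $X^0$ and on $X^1$. Thus, for $s=0,1$, $\mathcal A_p$ generates a $C_0$-semigroup on $X^s$ with domain $X^{s+1}$, and

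$$\|V\|_{s+1}\le C(\|\mathcal A_pV\|_s+\|V\|_s).\tag{7}$$

The semigroups are bounded by $Ce^{Ct}$, uniformly in $p\in[0,P]$. By (3), the map $p\mapsto\mathcal A_p\in\mathcal L(X^2,X^1)$ is continuous.

## 3. There are no neutral modes

For complex numbers write $f\cdot h=\operatorname{Re}(\bar fh)$. Put $j=\rho(v+u\psi)$ and $b=uv+K\psi$. Without any boundary condition, the eigenvalue equations are

$$
\lambda\rho\psi+j'=0,\qquad \lambda v+b'=\sigma',\qquad \sigma''=N\sigma+\rho\psi.\tag{8}
$$

Note that

$$\gamma v=ub-Kj/\rho,\qquad \gamma\psi=uj/\rho-b.\tag{9}$$

**Proposition 4.** Let $p\ge0$ and $\lambda=i\omega$ with $\omega\in\mathbb R$. Let $(\psi,v,\sigma)\not\equiv0$ solve (8), with $(\psi,v,\sigma,\sigma')\to0$ as $x\to-\infty$. Then

$$\sigma(0)\ne0\qquad\text{and}\qquad(\lambda\sigma'+j+m\sigma)(0)\ne0.$$

**Proof.** If $\omega=0$, then $j=0$ and $b=\sigma$. By (9), $\sigma\not\equiv0$ and $\sigma''=(N-\rho/\gamma)\sigma$. This equation has a positive decaying solution, namely $E$ if $p>0$ and $e^{k_0x}$ if $p=0$. Its Wronskian with $\sigma$ vanishes, so $\sigma(0)\neq0$. Both claims follow.

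Now let $\omega\ne0$. Define

$$a=j/\lambda,\qquad F=\sigma'+a,\qquad \Omega=\omega u/\gamma .$$

By (8) and (9),

$$
\begin{aligned}
F'&=N\sigma, & a'&=-i\Omega a+\frac\rho\gamma b,\\
\sigma'&=F-a, & b'&=-i\Omega b+F-a-\frac{K\omega^2}{\rho\gamma}a.
\end{aligned}\tag{10}
$$

We shall prove that

$$F\cdot\sigma>0\quad\text{on }(-\infty,0].\tag{11}$$

This gives both claims, since $\lambda\sigma'+j=i\omega F$ and $F\cdot(i\omega F+m\sigma)=m\,F\cdot\sigma$.

*Step 1: behaviour at infinity.* Put $c_\pm=m\pm\sqrt K>0$. For the limiting constant-coefficient system, a mode proportional to $e^{kx}$ satisfies

$$(\lambda+c_\pm k)(v\pm\sqrt K\psi)=k\sigma,\qquad \psi=(k^2-1)\sigma.$$

The characteristic equation is therefore

$$(1-k^2)(\lambda+c_+k)(\lambda+c_-k)=k^2.\tag{12}$$

With $k=ir$, this is a quartic in $r$ with real coefficients. It has two distinct real roots, one from each of the equations

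$$\omega=-r\Big(m\pm\sqrt{K+(1+r^2)^{-1}}\Big).$$

Hence (12) has at most one root with $\operatorname{Re}k>0$, counted with multiplicity.

We use the conjugation lemma [9]: if the coefficients of a linear ODE system converge exponentially as $x\to-\infty$, then every solution is $I+o(1)$ times a solution of the limiting system. Our solution is nonzero and decays. So a root $k$ with $\operatorname{Re}k>0$ exists, and after normalization

$$(\sigma,F,a,b)=e^{kx}\big((1,\,1/k,\,a_\infty,\,b_\infty)+o(1)\big),$$

where

$$a_\infty=\frac{1-k^2}{k},\qquad b_\infty\pm\sqrt K\lambda a_\infty=\frac{c_\pm k}{\lambda+c_\pm k}.\tag{13}$$

Write (12) as

$$\frac k{1-k^2}=-\frac{\omega^2}k+2im\omega+\gamma_0k,$$

and set $D=|1-k^2|^2$ and $\tau=D^{-1}-\gamma_0$. Taking real parts, and then imaginary parts, gives

$$\tau+\frac{\omega^2}{|k|^2}=\frac{|k|^2}{D}>0,\qquad \tau\operatorname{Im}k=m\omega.$$

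The second relation gives $\omega^2/|k|^2\le\tau^2/m^2$. The first then gives $\tau(\tau+m^2)>0$. Since $\tau+m^2=D^{-1}+K>0$, we obtain $\tau>0$. Thus

$$|1-k^2|<1,\qquad \omega\operatorname{Im}k>0.$$

In particular $|c_\pm k|<|\lambda+c_\pm k|$. By (13) and the parallelogram law,

$$|F|>|a|,\qquad |\sigma|^2>|b|^2+K\omega^2|a|^2\tag{14}$$

near $-\infty$, and both inequalities are strict already for the leading coefficients.

*Step 2: two increasing quantities.* Define

$$\zeta=F/N,\qquad \xi=a/\rho,\qquad y=EF+N\sigma,\qquad z=Ea+\rho b.$$

Here $\zeta$ and $\xi$ are the displacements of the electrons and the ions. By (2) and (10),

$$
\begin{aligned}
\zeta'&=\frac yN, & \xi'&=-i\Omega\xi+\frac z{\rho\gamma},\\
y'&=N\rho(\zeta-\xi), & z'&=-i\Omega z+N\rho(\zeta-\xi)-\frac{K\omega^2}\gamma a,
\end{aligned}
$$

and $a'=-i\Omega a+(z-Ea)/\gamma$. Put

$$Q_1=|y|^2-|z|^2-K\omega^2|a|^2,\qquad Q_2=|\zeta|^2-|\xi|^2,\qquad B=\bar\zeta y-\bar\xi z.$$

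Then

$$B'=\frac{|y|^2}N-\frac{|z|^2}{\rho\gamma}+N\rho|\zeta-\xi|^2+\frac{K\omega^2\rho}\gamma|\xi|^2.\tag{15}$$

Since $B(-\infty)=0$, **the function $B$ is real**. Also,

$$(\zeta\cdot y)'=\frac{|y|^2}N+N\rho\,(|\zeta|^2-\zeta\cdot\xi),\tag{16}$$

$$Q_2'=2\Big(\frac1N-\frac1{\rho\gamma}\Big)\zeta\cdot y+\frac{2B}{\rho\gamma},\tag{17}$$

$$Q_1'=2N\rho\,(y-z)\cdot(\zeta-\xi)+\frac{2K\omega^2E}\gamma|a|^2.\tag{18}$$

To find the sign in (18), take squared moduli in the identity

$$(\zeta-\xi)y-(y-z)\zeta=(\zeta-\xi)z-(y-z)\xi.$$

Because $B$ is real, the result is

$$2B\,(y-z)\cdot(\zeta-\xi)=(|y|^2-|z|^2)|\zeta-\xi|^2+Q_2|y-z|^2.\tag{19}$$

By Step 1, $Q_1$ and $Q_2$ are positive near $-\infty$. Suppose both are positive on $(-\infty,x_1)$. Since $\rho\gamma>N$, equations (15) and (16) give $B>0$ and $\zeta\cdot y>0$ there. Then (17) gives $Q_2'>0$, and (18) and (19) give $Q_1'>0$. Neither quantity can vanish at $x_1$. Hence both are positive on $(-\infty,0]$. In particular,

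$$|y|>|z|\quad\text{on }(-\infty,0].\tag{20}$$

*Step 3: conclusion.* By (10),

$$(F\cdot\sigma)'=N|\sigma|^2+|F|^2-F\cdot a.$$

So (11) follows once we know that $|F|>|a|$ everywhere. By (14) this holds near $-\infty$.

Suppose $x_1\le0$ is the first point where $|F|=|a|$. Then $F\cdot\sigma>0$ at $x_1$, so $F$ and $a$ are nonzero there. Since $B$ is real, $\operatorname{Im}(\bar F\sigma)=\operatorname{Im}(\bar ab)$. At $x_1$ we can therefore write

$$\sigma/F=s_1+i\vartheta,\qquad b/a=s_2+i\vartheta,$$

with $s_1>0$ and $s_2,\vartheta$ real. Inequality (20) becomes

$$(E+Ns_1)^2+N^2\vartheta^2>(E+\rho s_2)^2+\rho^2\vartheta^2.$$

Since $\rho\ge N$ and $E\ge0$, this gives $Ns_1>\rho s_2$. As $\gamma>1$,

$$(|F|^2-|a|^2)'(x_1)=2|F|^2\Big(Ns_1-\frac{\rho s_2}\gamma\Big)>0.$$

This is impossible at the first zero of a positive function. ∎

## 4. Linear decay

Give $X^1$ the equivalent Hilbert norm

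$$\langle V,V\rangle=\int W\mathcal H,\qquad \mathcal H=(K+1)|\psi|^2+|v|^2+K|\psi'|^2+|v'|^2 .$$

This is the energy of [10, 14]. Let $\|V\|_*$ be the *unweighted* $L^2$ norm. Since $W\to\infty$ at $-\infty$, the embedding of $X^1$ in unweighted $L^2$ is compact.

For $s=1,2$ define

$$G_s(\psi,v)=(2s-1)K|\psi|^2+(2s+1)|v|^2-\frac{2K}u\,\psi\cdot v.$$

These forms are nonnegative because $u>\sqrt K$.

**Lemma 5.** For $p\in[0,P]$ and $V\in X^2$,

$$\operatorname{Re}\langle\mathcal A_pV,V\rangle\le-c\|V\|_1^2+Cp^2\|V\|_*^2.$$

**Proof.** Let $(f_1,f_2)=\mathcal A_pV$. Using $\sigma''=N\sigma+\rho\psi$, we compute

$$2\big[(K+1)\psi\cdot f_1+v\cdot f_2+K\psi'\cdot f_1'+v'\cdot f_2'\big]=-\Phi'-u'G_1(V')+R,$$

where

$$\Phi=u\mathcal H+2K\psi\cdot v+2K\psi'\cdot v'-2v\cdot\sigma$$

and

$$
\begin{aligned}
R={}&u'\big((K+1)|\psi|^2-|v|^2\big)+2(K+1)\frac{u'}u\psi\cdot v+2K\Big(\frac{u'}u\Big)'\psi'\cdot v\\
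&-2u''v\cdot v'+2v'\cdot\big((N-1)\sigma+(\rho-1)\psi\big).
\end{aligned}
$$

We have $u'G_1\ge0$ by (2). Also $\Phi(0)\ge0$, because $\sigma(0)=0$ and $u>\sqrt K$. Therefore

$$2\operatorname{Re}\langle\mathcal A_pV,V\rangle\le-2\beta\int W\Phi+\int W|R|.$$

By (3),

$$|R|\le Cpe^{\kappa x}(|V|+|\sigma|)(|V|+|V'|).$$

Since $\beta<\kappa$ and $\|\sigma\|_{L^2}\le C\|V\|_*$, we get $\int W|R|\le Cp\|V\|_*\|V\|_1$.

Next, apply (5), with $N$ replaced by $1$, to the equation $\sigma''-\sigma=\psi+(\rho-1)\psi+(N-1)\sigma$. This gives

$$\|\sigma\|_0\le(1-\beta^2)^{-1}\|\psi\|_0+Cp\|V\|_*.$$

Consequently,

$$
\begin{aligned}
\int W\Phi\ge{}& m\langle V,V\rangle-2\Big(K+\frac1{1-\beta^2}\Big)\|\psi\|_0\|v\|_0-2K\|\psi'\|_0\|v'\|_0-Cp\|V\|_*\|V\|_1\\
\ge{}& c\|V\|_1^2-Cp\|V\|_*\|V\|_1,
\end{aligned}
$$

by (4). Young's inequality finishes the proof. ∎

**Proposition 6.** There is $\alpha_0>0$ such that

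$$\|e^{t\mathcal A_p}\|_{\mathcal L(X^s)}\le Ce^{-\alpha_0t}\qquad(t\ge0,\ p\in[0,P],\ s=0,1).$$

**Proof.** For $\operatorname{Re}\lambda\ge0$, Lemma 5 gives

$$\|V\|_1\le C\big(\|(\lambda-\mathcal A_p)V\|_1+\|V\|_*\big).\tag{21}$$

By (7), (21) and the compact embedding, $\lambda-\mathcal A_p:X^2\to X^1$ has closed range and finite-dimensional kernel. It is invertible for large real $\lambda$, so it is Fredholm of index zero on the whole closed half-plane. Proposition 4 shows that it is injective, hence invertible, for $\lambda\in i\mathbb R$.

Moreover,

$$|\lambda|\,\|V\|_*\le\|(\lambda-\mathcal A_p)V\|_0+C\|V\|_1.$$

So there is $\Lambda$, independent of $p\in[0,P]$, such that the last term in (21) can be absorbed when $|\lambda|\ge\Lambda$. The resolvent thus exists and is uniformly bounded for $\operatorname{Re}\lambda\ge0$, $|\lambda|\ge\Lambda$.

The boundary $\Gamma$ of the half-disc $\{\operatorname{Re}\lambda>0,\ |\lambda|<\Lambda\}$ therefore lies in the resolvent set for every $p\in[0,P]$. The Riesz projection

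$$\frac1{2\pi i}\oint_\Gamma(\lambda-\mathcal A_p)^{-1}d\lambda$$

is norm-continuous in $p$. It vanishes at $p=0$ by Lemma 5. A nonzero projection has norm at least one, so it vanishes for all $p$.

Hence there is no spectrum in $\operatorname{Re}\lambda\ge0$. By continuity and compactness, the resolvent is bounded on this half-plane uniformly in $\lambda$ and $p$.

The Gearhart–Prüss theorem [4, Theorem V.1.11] says that a $C_0$-semigroup on a Hilbert space decays exponentially if its resolvent exists and is bounded on $\operatorname{Re}\lambda>0$. Apply it to the Hilbert direct sum of our semigroups over $p\in[0,P]$. This proves the case $s=1$, uniformly in $p$. For $s=0$, conjugate by the isomorphism $\lambda_0-\mathcal A_p:X^1\to X^0$, with $\lambda_0$ large. ∎

## 5. Proofs of Theorems 1 and 2

### Perturbing the transport speed

**Lemma 7.** There are $\eta,\alpha_1,C_1>0$ with the following property. Let $s\in\{1,2\}$, $p\in[0,P]$ and $\delta\ge0$. Suppose that real functions $Z,f\in C([0,t_1];X^s)$ and $\chi\in C([0,t_1];H^2_\beta)$ satisfy

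$$Z_t=\mathcal A_pZ-\chi Z'+f,\qquad \|\chi\|_2\le\eta,\qquad \|f\|_s\le\eta\|Z\|_s+\delta.$$

Then $\|Z(t)\|_s\le C_1\big(e^{-\alpha_1t}\|Z(0)\|_s+\delta\big)$ on $[0,t_1]$.

**Proof.** The function $Y=\partial_x^sZ$ solves

$$
\begin{aligned}
\partial_tY_1+(u+\chi)Y_1'+Y_2'+su'Y_1-\frac{u'}uY_2&=r_1,\\
\partial_tY_2+(u+\chi)Y_2'+KY_1'+(s+1)u'Y_2&=r_2.
\end{aligned}
$$

The elliptic estimate and the embedding $H^1_\beta\subset L^\infty$ give

$$\|r\|_0\le C(\|Z\|_{s-1}+\eta\|Z\|_s+\delta).$$

With $\mathcal Y=KY_1^2+Y_2^2$, we have

$$\mathcal Y_t+\big[(u+\chi)\mathcal Y+2KY_1Y_2\big]'+u'G_s(Y)=\chi'\mathcal Y+2KY_1r_1+2Y_2r_2.$$

For small $\eta$, the bracket is at least $c\mathcal Y$. Integrating against $W$ yields

$$\frac d{dt}\int W\mathcal Y+c_1\int W\mathcal Y\le C(\|Z\|_{s-1}+\eta\|Z\|_s+\delta)^2\tag{22}$$

for some $c_1>0$. At the stated regularity, (22) holds in integrated form. To see this, approximate $Y(0)$ and $r$ by smooth functions in the linear system for $Y$, whose speeds are positive and Lipschitz in $x$.

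Choose $0<\alpha_1<\min(\alpha_0,c_1/2)$. We may assume $\delta>0$. Put

$$\Theta(t)=e^{-\alpha_1t}\|Z(0)\|_s+\delta,\qquad M=\sup_{[0,t_1]}\|Z\|_s/\Theta.$$

Since $\|\chi Z'\|_{s-1}\le C\eta\|Z\|_s$, Duhamel's formula and Proposition 6 give

$$\|Z(t)\|_{s-1}\le C(1+\eta M)\Theta(t).$$

Inserting this in (22) gives $M\le C(1+\eta M)$. Take $\eta\le1/(2C)$. ∎

### The nonlinear equation

Fix $p\in[0,P]$ and put $V=(\psi,v)=U-U_p$, $\sigma=\varphi-\phi_p$ and $d=g-p$. Poisson's equation becomes

$$\sigma''-N\sigma=\rho(e^\psi-1)-N(e^{-\sigma}-1+\sigma),\qquad \sigma(0)=d.\tag{23}$$

It has at most one decaying solution, by the maximum principle.

The space $H^1_\beta$ is a Banach algebra. For $(\psi,d)$ in a small ball of $H^1_\beta\times\mathbb R$, the implicit function theorem gives a solution $\sigma=L\psi+\mathcal R(\psi,d)\in H^3_\beta$, depending smoothly on $(\psi,d)$. Uniformly in $p$,

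$$
\begin{aligned}
\|\mathcal R(\psi,d)\|_3&\le C(\|\psi\|_1^2+|d|),\\
\|\mathcal R(\psi,d)-\mathcal R(\tilde\psi,d)\|_3&\le C(\|\psi\|_1+\|\tilde\psi\|_1+|d|)\|\psi-\tilde\psi\|_1.
\end{aligned}\tag{24}
$$

The problem (1), (D) is now

$$V_t=\mathcal A_pV-vV'+\big(0,\mathcal R(\psi,d)'\big).\tag{25}$$

This is a symmetrizable hyperbolic system with positive speeds $u+v\pm\sqrt K$. Its nonlocal term is Lipschitz from a ball of $X^1$ into $X^2$.

Local existence and uniqueness are standard (see [7], and [13] for this system). One extends the weighted data and source across $x=0$ and uses the usual iteration, which is bounded in $H^2$ and contractive in $H^1$. Both speeds are positive, so the solution in $x<0$ does not depend on the extension. It continues as long as $\|V\|_2+|d|$ stays small.

While this quantity is small, Lemma 7 applies with $s=2$, $\chi=v$ and $\delta=C\sup|d|$. It gives

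$$\|V(t)\|_2\le C_1e^{-\alpha_1t}\|V(0)\|_2+C\sup|d|.\tag{26}$$

By continuation, there is $\varepsilon_1>0$ such that the solution exists and satisfies (26) on any time interval on which

$$\|V(0)\|_2+\sup|d|\le\varepsilon_1.\tag{27}$$

Taking $d=0$ and using (24) proves **Theorem 1**. ∎

### Driven walls

Let $V,\tilde V$ be two solutions with the same $d$, both satisfying (27). Their difference solves the equation of Lemma 7 with $s=1$, $\chi=v$ and

$$f=-(v-\tilde v)\tilde V'+\big(0,\ \mathcal R(\psi,d)'-\mathcal R(\tilde\psi,d)'\big).$$

By (24) and (26), $\|f\|_1\le C\varepsilon_1\|V-\tilde V\|_1$. After decreasing $\varepsilon_1$, we obtain

$$\|(V-\tilde V)(t)\|_1\le C_1e^{-\alpha_1t}\|(V-\tilde V)(0)\|_1.\tag{28}$$

Choose a positive integer $\ell$ with $C_1e^{-\alpha_1\ell}\le\frac12$. On $[n\ell,(n+1)\ell]$ take $p=g(n\ell)$, so that $|d|\le\ell[g]$. Put $\mu_n=\|U(n\ell)-U_{g(n\ell)}\|_2$. By (26) and (3),

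$$\mu_{n+1}\le\tfrac12\mu_n+C[g].$$

Take $\varepsilon\le\varepsilon_1/2$, and then $\varepsilon'$ small. By induction, (27) holds on every such interval. This proves global existence and the first estimate of Theorem 2. By (28), the $X^1$ distance between two solutions is at least halved on each interval. This proves the second estimate.

Suppose now that $g$ is $T$-periodic, and let $U$ be the solution with $U(0)=U_{g(0)}$. For small $\varepsilon'$, the first estimate puts every $U(nT)$ in the ball

$$\mathcal B=\{\tilde U:\|\tilde U-U_{g(0)}\|_2\le\varepsilon\}.$$

Comparing $U$ with its translate $U(\cdot+T)$ gives

$$\|U((n+1)T)-U(nT)\|_1\le Ce^{-\alpha nT}.$$

So $U(nT)$ converges in $X^1$, and by weak compactness the limit lies in $\mathcal B$. The time-$T$ map is Lipschitz on $\mathcal B$ in the $X^1$ norm, so it fixes this limit. The corresponding solution is $T$-periodic, and the second estimate shows that it is the only one. This proves **Theorem 2**. ∎

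## 6. Proof of Theorem 3

We add the unknown $q=\sigma'(0)$ and work in $X^s\times\mathbb C$.

Let $\sigma_h\in H^3_\beta$ solve $\sigma_h''=N\sigma_h$ with $\sigma_h(0)=1$. Then

$$\sigma_h'(0)=\int(\sigma_h'^2+N\sigma_h^2)\ge c.$$

So the Neumann problem $\sigma''-N\sigma=f$, $\sigma'(0)=q$ is uniquely solvable, with the same estimates as the Dirichlet problem. For $f=\rho\psi$, its solution satisfies

$$\sigma=L\psi+\sigma(0)\sigma_h,\qquad |\sigma(0)|\le C(\|V\|_*+|q|).$$

Since $u_ee^{-p}=m$, condition (F) reads

$$\dot q=-\big[\rho e^\psi(u+v)-me^{-\sigma}\big]_{x=0}.$$

The linearized operator is therefore

$$\mathcal A^{\rm f}_p(V,q)=\Big(\mathcal A_pV+\big(0,\sigma(0)\sigma_h'\big),\ -(j+m\sigma)(0)\Big).$$

It is a bounded perturbation of $\mathcal A_p\oplus0$ on $X^1\times\mathbb C$, and it depends continuously on $p$. It also maps $X^1\times\mathbb C$ boundedly into $X^0\times\mathbb C$.

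In the energy estimate of Lemma 5, the new terms are bounded by $C(\|V\|_*+|q|)(\|V\|_1+|q|)$. Thus (21) holds for $\mathcal A_p^{\rm f}$, with the compact remainder $\|V\|_*+|q|$. The Fredholm property and the bound for large $|\lambda|$ follow as before.

An eigenvector solves (8) with $(\lambda\sigma'+j+m\sigma)(0)=0$. By Proposition 4, there are no imaginary eigenvalues.

To start the continuation in $p$, it remains to exclude eigenvalues with $\operatorname{Re}\lambda>0$ at $p=0$. In that case $J=\lambda\sigma'+j$ satisfies $J'=\lambda\sigma$, and (8) gives

$$
\begin{aligned}
&2\operatorname{Re}\lambda\,\big(K|\psi|^2+|v|^2+|\sigma|^2+|\sigma'|^2\big)\\
&\qquad+\Big[m\big(K|\psi|^2+|v|^2+|\sigma'|^2-|\sigma|^2\big)+2K\psi\cdot v-2\sigma\cdot J\Big]'=0.
\end{aligned}
$$

Since $J(0)=-m\sigma(0)$ and $m>\sqrt K$, the bracket is nonnegative at $x=0$. Integrating over $x<0$ excludes $\operatorname{Re}\lambda>0$. The proof of Proposition 6 now gives exponential decay of $e^{t\mathcal A_p^{\rm f}}$ on $X^1\times\mathbb C$, uniformly in $p\in[0,P]$.

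Lemma 7 with $s=2$ follows for $\mathcal A_p^{\rm f}$, with $|q|$ included in each norm and the transport term acting only on $V$. Indeed, Duhamel's formula is used in $X^1\times\mathbb C$. The estimate (22) is unchanged, because $\|\sigma'''\|_0\le C(\|\psi\|_1+|q|)$.

Finally, solve the differential equation in (23) with Neumann datum $q$, again by the implicit function theorem. The nonlinear problem becomes

$$\partial_t(V,q)=\mathcal A_p^{\rm f}(V,q)-(vV',0)+f(V,q).$$

Here $f$ is a smooth map from a ball of $X^1\times\mathbb R$ into $X^2\times\mathbb R$, bounded by $C(\|V\|_1+|q|)^2$. The same local theory applies. Lemma 7 with $\delta=0$ and continuation give a global solution with

$$\|V(t)\|_2+|q(t)|\le Ce^{-\alpha t}I_0.$$

Since $\|\sigma\|_3\le C(\|V\|_1+|q|)$, this proves **Theorem 3**. ∎
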